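# Murmurations of class group L-functions: short windows, large primes, and the size of the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang computed the murmuration density for class group characters of the fields $\mathbb Q(\sqrt{-D})$ with $D\in[X,X+Y]$. That theorem requires roughly $p\le X^{1.0077}$ and $Y\ge X^{0.977}$. We prove the murmuration formula for every odd prime in a range that reaches $p=X^{5/4-\varepsilon}$ at one end and $Y=X^{5/6+\varepsilon}$ at the other. For almost all primes the range reaches $p=X^{8/5-\varepsilon}$ and $Y=X^{1/2+\varepsilon}$, and the exponent $1/2$ is optimal. We also show that our mean-square bound is attained, up to $X^\varepsilon$, on an open set of parameters. All results are unconditional.

## 1. Introduction

Let $\mathcal D$ be the set of squarefree $D\equiv3\pmod 4$ with $D>3$, and let $I=[X,X+Y]$. Throughout, $p$ is an odd prime and $\ell$ is a prime. For a character $\psi$ of the class group of $\mathbb Q(\sqrt{-D})$, put $a_\psi(p)=\sum_{N\mathfrak a=p}\psi(\mathfrak a)$. We study
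$$G(p,X,Y)=\frac{\sqrt p}{\mathcal N}\sum_{D\in\mathcal D\cap I}\ \sum_{\psi\ne1}a_\psi(p),\qquad \mathcal N=\sum_{D\in\mathcal D\cap I}\bigl(h(-D)-1\bigr).$$

Put $\kappa_\ell=1-\frac1{\ell^2(\ell+1)}$ and $\kappa=\frac13\prod_{\ell>2}\kappa_\ell$. For integers $y\ge1$ let $s_y(p)=\prod_\ell s_{y,\ell}$, with the following local factors.

- For odd $\ell\nmid y$, $s_{y,\ell}$ is $1-\frac2{\ell^2}-\frac2{\ell(\ell^2-1)}$, $1$, or $1+\frac1p$, according as $(\frac p\ell)=1$, $-1$, or $0$.
- For odd $\ell\mid y$, $s_{y,\ell}$ is $2\kappa_\ell$ if $(\frac p\ell)=1$, and $0$ otherwise.
- For $2^e\,\|\,y$, $s_{y,2}$ is $\frac13$, $\frac43\mathbf 1_{p\equiv3\,(4)}$, $\frac83\mathbf 1_{p\equiv5\,(8)}$, or $\frac83\mathbf 1_{p\equiv1\,(8)}$, according as $e=0$, $1$, $2$, or $e\ge3$.

Thus $0\le s_y(p)\ll y^\varepsilon$ and $s_1(p)\gg1$. Wang's almost periodic murmuration density is
$$M_p(\xi)=\frac1\kappa\Bigl(\sum_{1\le y<2\sqrt\xi}s_y(p)\sqrt{\frac{\xi}{4\xi-y^2}}-\frac2\pi\sqrt\xi\Bigr).$$
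In the notation of [W], $s_y(p)=c(p)\delta_y(p)\vartheta(y)$ and $\kappa=4A/(11\zeta(2))$.

### The previous result

Let $Y=X^{1-\delta_Y}$ and $p\ll X^{1+\delta_p}$, and suppose that $\xi=p/X$ is bounded away from the singularities $y^2/4$. Theorem 1 of [W] states that
$$G=M_p(\xi)+O(X^{-\delta_0+\varepsilon}),\qquad \delta_0=\min\Bigl\{\frac{13-2\sqrt{37}}{42}-\frac67\delta_Y-\frac{12}7\delta_p,\ \delta_Y-\delta_p\Bigr\}.$$
To my knowledge this is the best previous result for this family. It is modelled on Zubrilina's theorem [Z] for holomorphic newforms. Recent work such as [NRWX] and [GZ] concerns other families.

### New results

As main term we take the average of the density over the window:
$$\mathcal M(p,X,Y)=\int_IM_p(p/t)\sqrt t\,dt\Big/\int_I\sqrt t\,dt .$$
This allows $Y=X$, and it needs no hypothesis about the singularities. Fix $\eta>0$. We always assume that
$$X^{1/2+\eta}\le Y\le X$$
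and that $X$ is large in terms of $\eta$.

**Theorem 1 (every prime).** *For every odd prime $p\le X^2$,*
$$G-\mathcal M\ll X^\varepsilon\Bigl(\frac{p^{1/2}X^{1/3}}Y+\frac p{X^{1/4}Y}+\frac{p^{3/4}}{X^{5/16}Y^{5/8}}\Bigr).$$
*In particular, for $Y=X^{1-\delta_Y}$ and $p\le X^{1+\delta_p}$ there is a power saving whenever*
$$3\delta_p+6\delta_Y<1\quad\text{and}\quad\delta_p+\delta_Y<\tfrac14 .$$

**Theorem 2 (almost all primes).** *For $X\le P\le X^2$,*
$$\frac1{\pi(P)}\sum_{p\le P}|G-\mathcal M|^2\ll X^\varepsilon\,\frac{P^{5/4}}{X^{1/2}Y^{3/2}} .$$
*In particular, if $\delta_p,\delta_Y\ge0$ and*
$$5\delta_p+6\delta_Y<3,$$
*then $G=\mathcal M+o(1)$, with a power saving, for almost all $p\le X^{1+\delta_p}$.*

**Theorem 3 (sharpness).** *There is an absolute constant $c>0$ with the following property. Fix $\delta_p,\delta_Y$ with $0<\delta_p/2<\frac12-\delta_Y\le c$. Let $P=X^{1+\delta_p}$ and $Y=X^{1-\delta_Y}$. Then for large $X$,*
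$$\frac1X\int_X^{2X}\frac1{\pi(P)}\sum_{p\le P}|G(p,t,Y)-\mathcal M(p,t,Y)|^2\,dt\gg\frac1{(\log X)^2}\,\frac{P^{5/4}}{X^{1/2}Y^{3/2}} .$$

The region in Theorem 3 contains a segment of the line $5\delta_p+6\delta_Y=3$ in its interior. Along that segment, the line is the exact boundary for the validity of the formula in mean square. I do not prove this for the rest of the line, and I do not claim that Theorem 1 is optimal.

| | [W], every $p$ | Theorem 1, every $p$ | Theorem 2, almost all $p$ |
|---|---|---|---|
| supremum of $\delta_p$ | $\approx0.0077$ | $1/4$ | $3/5$ |
| supremum of $\delta_Y$ | $\approx0.0232$ | $1/6$ | $1/2$ |
| best exponent saved for $p\asymp X$ | $\approx0.0107$ | $1/6$ | $3/8$ |

For $Y=X$, Theorem 2 reaches primes well beyond the size $X^{3/2}$ of the family.

**Remark 1 (the exponent $1/2$ is optimal).** Suppose instead that $Y\le X^{1/2}(\log X)^{-2}$, with $\mathcal N>0$. There are only $O(\sqrt X(Y+1))=o(\pi(X))$ triples $(x,y,D)$ with $y\ge1$, $D\in I$ and $x^2+Dy^2\le4X$. By (3.1) below, $G\le0$ for almost all $p\le X$. But $\mathcal M\ge1$ when $p/X$ lies in a suitable fixed interval just to the right of $1/4$.

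**Remark 2 (the unaveraged main term).** Let $\xi=p/X>1/4$ and $\Delta_\xi=\min\{\xi-y^2/4:1\le y<2\sqrt\xi\}$, so that $\Delta_\xi\ll\sqrt\xi$. If $\xi Y/X\le\Delta_\xi/2$, then
$$\mathcal M=M_p(\xi)+O\bigl(X^\varepsilon(\xi/\Delta_\xi)^{3/2}\,Y/X\bigr).$$
Indeed, for $t\in I$ the $i$-th largest $y$ satisfies $4p/t-y^2\gg i\Delta_\xi$. Hence $M_p'(p/t)\ll X^\varepsilon\xi^{1/2}\Delta_\xi^{-3/2}$, while $|p/t-\xi|\le\xi Y/X$. For $\xi\le1/4$ the error is $O(Y/X)$.

So in exactly the form stated in [W], Theorem 1 allows every $\delta_p<1/12$. For bounded $\xi$ it gives $\delta_0=\min\{\delta_Y,\frac16-\delta_Y\}$, which reaches $1/12$. When $\Delta_\xi\asymp1$, the term with largest $y$ can really vary by $\gg\xi^{3/2}Y/X$ across the window, so the entry $\delta_Y-\delta_p$ in [W] should be read as $\delta_Y-\frac32\delta_p$.

### Tools and credit

The density, and the reduction to the equation $x^2+Dy^2=4p$, are from [W]; this equation also underlies [FI]. The term $X^{1/3}$ in Theorem 1 comes from Estermann's treatment [E] of large square divisors. The mechanism behind Theorem 3 is the one found by Hall [H] for squarefree numbers in short intervals. The main new tool is Proposition 8, a mean-square estimate for sums over the values $n-x^2$.

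We use the following published results.

**(HB1)** [HB, Theorem 1]. With $m,n$ running over odd squarefree positive integers,
$$\sum_{m\le M}\Bigl|\sum_{n\le N}b_n\Bigl(\frac nm\Bigr)\Bigr|^2\ll(MN)^\varepsilon(M+N)\sum_{n\le N}|b_n|^2 .$$

**(HB2)** [HB, Theorem 2]. Summing over real primitive characters of conductor at most $Q$,
$$\sum_\chi|L(\tfrac12+it,\chi)|^4\ll\bigl(Q(1+|t|)\bigr)^{1+\varepsilon}.$$

**(V)** [V, Theorem 4.1]. If $(r,q)=1$ and $|\beta|\le1/(4qB)$, then
$$\sum_{1\le x\le B}e\bigl((r/q+\beta)x^2\bigr)=\frac1q\sum_{x\bmod q}e(rx^2/q)\int_0^Be(\beta u^2)\,du+O(q^{1/2+\varepsilon}).$$

We also use the Pólya–Vinogradov inequality and Weil's bound $\bigl|\sum_{x\bmod\ell}(\frac{x^2-b}\ell)e(nx/\ell)\bigr|\le2\sqrt\ell$ for $\ell\nmid2b$.

**Notation.** The value of $\varepsilon$ may change from line to line, and implied constants may depend on $\varepsilon$ and $\eta$. We write $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance to the nearest integer. For a periodic function $g$ on $\mathbb Z$ and $\rho\in\mathbb Q$, let $\langle g\rangle_\rho$ be the mean of $g(n)e(-\rho n)$. For finitely supported $\phi$, let $\hat\phi(\alpha)=\sum_n\phi(n)e(-n\alpha)$. Finally,
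$$\lambda=Y/\sqrt X .$$

## 2. Decomposing the class number

Write $j=j^*n^2$ with $j^*$ squarefree, and put $\gamma(j)=j^{-1}(j^*)^{-1/2}$. Then
$$\sum_{j\le K}j\gamma(j)\ll K^{1/2+\varepsilon},\qquad\sum_{j\ge K}j^\varepsilon\gamma(j)\ll K^{-1/2+2\varepsilon},\qquad\sum_{n\ge1}\gamma(jn)\ll j^\varepsilon\gamma(j).\tag{2.1}$$
The first sum is at most $\sum_{b\le K}b^{-1/2}(K/b)^{1/2}$, and the second bound follows by dyadic summation. For the third, use $\gamma(jn)=\gamma(j)\gamma(n)\,(j^*,n^*)$ and $\sum_{n:\,b\mid n^*}\gamma(n)\ll b^{-3/2}$.

Let $w(D)=\mu^2(D)L(1,\chi_{-D})$ for positive $D\equiv3\pmod4$, and let $w=0$ elsewhere. For $m\in\mathbb Z$ define
$$g_{y,a,k}(m)=\begin{cases}\chi_{-D}(k)&\text{if }m=y^2D,\ \ D\equiv3\ (4),\ \ a^2\mid D,\\0&\text{otherwise.}\end{cases}$$
This function has period $j=8y^2a^2k$, and $\gamma(j)\asymp(ya)^{-2}k^{-1}(k^*)^{-1/2}$.

**Lemma 4.** *Uniformly in $\rho$ and $p$,*
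$$\tfrac1k\langle g_{y,a,k}\rangle_\rho\ll\gamma(j),\qquad \tfrac1k\bigl\langle x\mapsto g_{y,a,k}(4p-x^2)\bigr\rangle_\rho\ll j^\varepsilon\gamma(j)\,(k^*,p)^{1/2}.$$

*Proof.* Both functions are products of functions with prime-power periods. Their Fourier coefficients therefore factor by the Chinese remainder theorem.

Let $\ell^e\,\|\,ay$. The factor of $g_{y,a,k}$ at $\ell$ is bounded by $1$ and supported on $\ell^{2e}\mid m$. The congruence $x^2\equiv4p\pmod{\ell^{2e}}$ has $O(1)$ solutions. So the two local coefficients are at most $\ell^{-2e}$ and $O(\ell^{-2e})$ respectively.

It remains to save a further $\ell^{-1/2}$ when $\ell\mid k^*$ is odd, with $\ell\ne p$ in the second estimate. If $\ell\mid a$, the factor vanishes. Otherwise it equals $\mathbf 1_{\ell^{2e}\mid m}\bigl(\frac{-m/\ell^{2e}}\ell\bigr)$, and the Gauss sum gives the saving in the first estimate.

For the second estimate, use Weil's bound if $e=0$. If $e\ge1$, write $x=\nu+\ell^{2e}n$, where $\nu$ is a root of the congruence. Then $(4p-x^2)/\ell^{2e}$ is a nonconstant linear function of $n$ modulo $\ell$, so we again get a Gauss sum. The local implied constants contribute $O(j^\varepsilon)$. ∎

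Fix a smooth function $\omega:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For a parameter $1\le V\le X/4$ put
$$w^\sharp(D)=\sum_{a,k\ge1}\frac{\mu(a)}k\,\omega\Bigl(\frac{a^2k}V\Bigr)g_{1,a,k}(D),\qquad w^\flat=w-w^\sharp .$$
Both functions are taken to vanish at non-integers. Put
$$F_y(x)=w^\sharp\Bigl(\frac{4p-x^2}{y^2}\Bigr)\qquad(x\in\mathbb Z).$$

For odd $\ell$ and $D\in\mathbb Z_\ell$, let
$$w_\ell(D)=\bigl(1-\chi_{-D}(\ell)/\ell\bigr)^{-1}-\mathbf 1_{\ell^2\mid D}.$$
Let $w_2$ equal $\frac23$ on $3+8\mathbb Z_2$ and $2$ on $7+8\mathbb Z_2$. Each $w_\ell$ is zero on the rest of $\mathbb Q_\ell$.

**Lemma 5.** *We have $\langle w^\sharp\rangle_0=\kappa+O(V^{-1/2+\varepsilon})$. If $p\ge V$, then*
$$\langle F_y\rangle_\rho=\sigma_y(\rho)+O(y^{-2+\varepsilon}V^{-1/2+\varepsilon}),\qquad\sigma_y(\rho)=\prod_\ell\Bigl\langle x\mapsto w_\ell\Bigl(\frac{4p-x^2}{y^2}\Bigr)\Bigr\rangle_{\rho_\ell}.$$
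*Here $\rho\equiv\sum_\ell\rho_\ell\pmod 1$, and the denominator of $\rho_\ell$ is a power of $\ell$. Moreover $\sigma_y(0)=s_y(p)/y^2$.*

*Proof.* By Lemma 4 and (2.1), deleting $\omega$ from the series for these coefficients costs the stated errors. (The terms with $p\mid k^*$ total $O(y^{-2+\varepsilon}p^{-1+\varepsilon})$.) The resulting series converge absolutely.

For $z>2y$, the sum of $\mu(a)k^{-1}g_{y,a,k}(m)$ over $a,k$ composed of primes at most $z$ equals $\prod_{\ell\le z}w_\ell(m/y^2)$. Letting $z\to\infty$ gives the Euler products. The mean of $w_2$ is $\frac13$, and for odd $\ell$ the mean of $w_\ell$ is $\frac\ell{\ell+1}+\frac{\ell-1}{\ell^2}=\kappa_\ell$. This proves the first claim.

To evaluate $\sigma_y(0)$, let $D=(4p-x^2)/y^2$ with $x$ uniform in $\mathbb Z_\ell$, and let $\ell^e\,\|\,y$.

*Odd $\ell$, $e=0$.* According as $(\frac p\ell)=1,-1,0$, the numbers of classes $x\bmod\ell$ with $\chi_{-D}(\ell)=1,-1,0$ are
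$$(\tfrac{\ell-3}2,\tfrac{\ell-1}2,2),\qquad(\tfrac{\ell-1}2,\tfrac{\ell+1}2,0),\qquad(\ell-1,0,1).$$
The event $\ell^2\mid D$ has measure $2\ell^{-2}$, $0$, $0$ respectively. This gives the mean $s_{y,\ell}$.

*Odd $\ell$, $e\ge1$.* The support is empty unless $(\frac p\ell)=1$. In that case $D$ is integral on two classes modulo $\ell^{2e}$. On each of them $D$ is uniform in $\mathbb Z_\ell$, by Hensel's lemma. The mean is $2\kappa_\ell\ell^{-2e}$.

*The prime $\ell=2$.* The odd part of $y$ does not affect $D\bmod 8$.

- If $e=0$, we need $x$ odd. Then $D\equiv3\pmod8$, and the mean is $\frac13$.
- If $e=1$, we need $4\mid x$ and $p\equiv3\pmod4$. The classes $D\equiv3,7\pmod8$ are then equally likely, and the mean is $\frac14\cdot\frac43$.
- If $e\ge2$, we need $x\equiv2\pmod4$, and then $(x/2)^2$ is uniform in $1+8\mathbb Z_2$. For $e=2$ we need $p\equiv5\pmod8$, and the mean is $\frac14\cdot\frac23$. For $e\ge3$ we need $p\equiv1\pmod8$, and the mean is $\frac14\cdot\frac8{4^{e-1}}\cdot\frac13$.

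In every case the mean is $\ell^{-2e}s_{y,\ell}$. ∎

For positive $d\equiv3\pmod4$ put
$$\mathcal L(d)=\int_{\mathbb R}|L(\tfrac12+it,\chi_{-d})|(1+|t|)^{-10}dt.$$
Comparing Euler factors gives $\mathcal L(a^2d)\ll a^\varepsilon\mathcal L(d)$ for odd $a$. So (HB2) and Hölder's inequality give
$$\sum_{d\le K}\mathcal L(d)^4\ll K^{1+\varepsilon}.\tag{2.2}$$

**Lemma 6.** *For $D\in I$,*
$$w^\flat(D)\ll X^\varepsilon\sum_{\substack{D=a^2d\\ d\equiv3\,(4)}}\min\bigl(1,\ aV^{-1/2}\mathcal L(d)\bigr)\ll X^\varepsilon.\tag{2.3}$$
*If $V\le Y$, then*
$$\Sigma:=\sum_{D\in I}|w^\flat(D)|\ll X^\varepsilon(XY/V)^{1/2}.\tag{2.4}$$

*Proof.* For $D\equiv3\pmod 4$,
$$w^\flat(D)=\sum_{a^2\mid D}\mu(a)\Bigl(L(1,\chi_{-D})-\sum_k\frac{\chi_{-D}(k)}k\,\omega(a^2k/V)\Bigr).$$
The character $\chi_{-D}$ is nonprincipal, so the bracket is $O(\log X)$. By Mellin inversion, the sum over $k$ equals
$$\frac1{2\pi i}\int_{(1)}L(1+s,\chi_{-D})\,\tilde\omega(s)\,(V/a^2)^s\,ds .$$
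The function $\tilde\omega$ decays rapidly in vertical strips, and its only pole is at $0$, with residue $1$. Moving the contour to $\Re s=-\frac12$ shows that the bracket is also $O(aV^{-1/2}\mathcal L(D))$. This proves (2.3).

Each $a\le\sqrt Y$ admits $O(Y/a^2)$ values of $d$. By Hölder's inequality and (2.2), it contributes to $\Sigma$ an amount
$$\ll X^\varepsilon aV^{-1/2}(Y/a^2)^{3/4}(X/a^2)^{1/4}\le X^\varepsilon a^{-1}(XY/V)^{1/2}.$$
Each $a$ with $\sqrt Y<a\le\sqrt{2X}$ admits at most one $d$, and $\sqrt X\le(XY/V)^{1/2}$. Summing over $a$ gives (2.4). ∎

We will also complete sums in the usual way. If $g$ has period $j$, and $\phi$ has compact support and total variation $O(1)$, then
$$\sum_ng(n)\phi(n)=\langle g\rangle_0\int\phi+O\bigl(j\log(2j)\max_\rho|\langle g\rangle_\rho|\bigr).\tag{2.5}$$
This follows by expanding $g$ in additive characters and using $\hat\phi(\beta)\ll\|\beta\|^{-1}$.

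## 3. Reduction to a counting problem

For $D\in\mathcal D$, the principal ideals of norm $p$ correspond to the elements $(x+y\sqrt{-D})/2$ of norm $p$ with $y\ge1$. Orthogonality of characters gives
$$\sum_{\psi\ne1}a_\psi(p)=h(-D)\,\#\{x\in\mathbb Z,\ y\ge1:x^2+Dy^2=4p\}-1-\chi_{-D}(p).\tag{3.1}$$
Let $\Phi(t)=\sqrt{t/X}\,\mathbf 1_I(t)$. By the class number formula, $h(-D)=\frac{\sqrt X}\pi(w\Phi)(D)$ for $D\in\mathcal D\cap I$. Define
$$R(p)=\sum_{y\ge1}\sum_{x\in\mathbb Z}(w\Phi)\Bigl(\frac{4p-x^2}{y^2}\Bigr),\qquad R_0(p)=\sum_{y\ge1}\frac{s_y(p)}{y^2}\int_{\mathbb R}\Phi\Bigl(\frac{4p-x^2}{y^2}\Bigr)dx,$$
and put $E=R-R_0$.

Let $H_y$ be the measure of $\{x\in\mathbb R:(4p-x^2)/y^2\in I\}$, and let $\Lambda=\Lambda(p)=\sum_yH_y/y^2$. Then $H_y=0$ unless $4p>Xy^2$, in which case
$$H_y/y^2\le2\min\bigl(\sqrt Y/y,\ Y(4p-Xy^2)^{-1/2}\bigr).\tag{3.2}$$
Use the first bound for the largest $y$. For the other $y$, use the second bound and compare the sum with an integral. For $p>X/4$ this gives
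$$\Lambda\ll\lambda+(XY/p)^{1/2}\ll\sqrt Y,\tag{3.3}$$
while $\Lambda=0$ for $p\le X/4$.

For fixed $y$, (3.2) also gives $\sum_{p\le P}(H_y/y^2)^2\ll Y^2\log P$. Minkowski's inequality over $y\le2\sqrt{P/X}$ then yields
$$\sum_{p\le P}\Lambda(p)^2\ll P\lambda^2\log P.\tag{3.4}$$

**Lemma 7.** *We have $\mathcal N\asymp Y\sqrt X$ and*
$$G-\mathcal M=\frac{\sqrt{pX}}{\pi\mathcal N}\bigl(E(p)+\mathcal E(p)\bigr).$$
*Here $\mathcal E(p)\ll X^\varepsilon(p^{1/4}+X^{1/4})$ for $p\le X^2$, and $\sum_{p\le P}|\mathcal E(p)|^2\ll PX^\varepsilon$ for $X\le P\le X^2$.*

*Proof.* Take $V=Y/4$. Lemmas 4–6, together with (2.1) and (2.5), give
$$\sum_D(w\Phi)(D)=\kappa\int\Phi+O(X^{1/2+\varepsilon}).$$
Hence
$$\mathcal N=\mathcal N_0\bigl(1+O(X^\varepsilon/\lambda)\bigr),\qquad\mathcal N_0=\frac\kappa\pi\int_I\sqrt t\,dt.$$
Since $\lambda\ge X^\eta$, we have $\mathcal N\asymp Y\sqrt X$.

Put $C(p)=\sum_{D\in\mathcal D\cap I}\chi_{-D}(p)$. Since $\#(\mathcal D\cap I)=2Y/\pi^2+O(\sqrt X)$, equation (3.1) gives
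$$G=\frac{\sqrt{pX}}{\pi\mathcal N}\Bigl(R-\frac2\pi\lambda-\frac{\pi C(p)}{\sqrt X}+O(1)\Bigr).$$
The substitution $t=(4p-x^2)/y^2$ gives
$$\mathcal M=\frac{\sqrt{pX}}{\pi\mathcal N_0}\Bigl(R_0-\frac2\pi\lambda\Bigr).$$
As $R_0\ll X^\varepsilon\Lambda$, the stated formula holds with
$$\mathcal E(p)\ll X^{-1/2}|C(p)|+X^\varepsilon(1+\Lambda/\lambda).$$

By Pólya–Vinogradov,
$$C(p)\ll\sum_{a\le\sqrt{2X}}\min(Y/a^2+1,\sqrt p\log p)\ll X^\varepsilon Y^{1/2}p^{1/4}+\sqrt X.$$
By (3.3), $\Lambda/\lambda\ll X^{1/4}$. This proves the pointwise bound. The mean-square bound follows from (3.4) and from $\sum_{p\le P}|C(p)|^2\ll X^\varepsilon PY$, which is a case of (HB1). ∎

Define $R^\flat$ like $R$, with $w^\flat$ in place of $w$, and put
$$E^\sharp(p)=\sum_{y\ge1}\Bigl(\sum_xF_y(x)\Phi\Bigl(\frac{4p-x^2}{y^2}\Bigr)-\langle F_y\rangle_0\int\Phi\Bigl(\frac{4p-x^2}{y^2}\Bigr)dx\Bigr).$$
For any $1\le V\le X/4$,
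$$E=E^\sharp+R^\flat+O(X^\varepsilon\Lambda V^{-1/2}).\tag{3.5}$$
For $p>X/4$ this follows from Lemma 5. For $p\le X/4$ every term vanishes.

## 4. Proof of Theorem 1

By Lemma 7 it suffices to prove, for $p>X/4$ and $T=2\sqrt{p/X}$, that
$$E\ll X^\varepsilon\bigl(X^{1/3}+TX^{1/4}+T^{1/2}\lambda^{3/8}X^{1/8}\bigr).\tag{4.1}$$

Only $y\le T$ contribute. Every $k$ occurring in $w^\sharp$ is less than $p$. So (2.5), Lemma 4 and (2.1) give
$$E^\sharp\ll X^\varepsilon\sum_{y\le T}\sum_{a^2k\le V}(k^*)^{-1/2}\ll X^\varepsilon T\sqrt V.$$

By (2.3),
$$R^\flat\ll X^\varepsilon\sum\min\bigl(1,aV^{-1/2}\mathcal L(d)\bigr),$$
where the sum is over quadruples $(x,y,a,d)$ with
$$x^2+da^2y^2=4p,\qquad a^2d\in I,\qquad d\equiv3\pmod 4 .$$
Let $N(A)$ be the number of such quadruples with $A\le a<2A$. The congruence $x^2\equiv4p\pmod{m^2}$ has $O(m^\varepsilon)$ solutions. We bound $N(A)$ in three ways.

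1. Fix $y$ and $a$, and count $x$ in its classes modulo $a^2y^2$. This gives $N(A)\ll X^\varepsilon(\Lambda/A+TA)$.
2. Fix $a$, count $|x|\le2\sqrt p$ in its classes modulo $a^2$, and then choose $y$ as a divisor of $4p-x^2$. This gives $N(A)\ll X^\varepsilon(\sqrt p/A+A)$.
3. Fix $d$. The field $\mathbb Q(\sqrt{-d})$ has $O(1)$ integers of norm $4p$, so there are $O(1)$ choices for $(x,ay)$. Thus each $d$ occurs in $O(X^\varepsilon)$ quadruples, and $N(A)\ll X^{1+\varepsilon}/A^2$.

Suppose first that $A>\sqrt V$. Bounds 2 and 3 give
$$N(A)\ll X^\varepsilon\bigl(\sqrt p/A+\min(A,X/A^2)\bigr)\ll X^\varepsilon\bigl(\sqrt{p/V}+X^{1/3}\bigr).$$
If $A\le\sqrt V$ and $\Lambda/A\le TA$, bound 1 gives $N(A)\ll X^\varepsilon T\sqrt V$.

In the remaining case $N(A)\ll X^\varepsilon\Lambda/A$. Apply Hölder's inequality, (2.2), and the multiplicity bound in 3. The contribution to $R^\flat$ is
$$\ll X^\varepsilon AV^{-1/2}(\Lambda/A)^{3/4}(X/A^2)^{1/4}\le X^\varepsilon V^{-1/2}\Lambda^{3/4}X^{1/4}.$$
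This also dominates the error term in (3.5), since $\Lambda\ll\sqrt X$.

Summing over dyadic $A$, we obtain
$$E\ll X^\varepsilon\bigl(T\sqrt V+W/\sqrt V+X^{1/3}\bigr),\qquad W=\sqrt p+\Lambda^{3/4}X^{1/4}.$$
Choose $V=W/T$. Then $X^{1/2}\ll V\ll X^{5/8}$, so this choice is admissible. It gives
$$E\ll X^\varepsilon\bigl(X^{1/3}+TX^{1/4}+T^{1/2}\Lambda^{3/8}X^{1/8}\bigr).$$
By (3.3), $\Lambda\ll\lambda+\sqrt X/T$. The second summand contributes
$$T^{1/8}X^{5/16}\le(TX^{1/4})^{1/8}(X^{1/3})^{7/8}\le TX^{1/4}+X^{1/3}.$$
This proves (4.1), and hence Theorem 1. ∎

## 5. Proof of Theorem 2

For $\rho\in\mathbb Q/\mathbb Z$, let $j(\rho)$ be its denominator and let $S(\rho)$ be the mean of $e(-\rho x^2)$ over $x\in\mathbb Z$. The Gauss sum bound gives $S(\rho)\ll j(\rho)^{-1/2}$.

**Proposition 8.** *Let $B\ge2$ be an integer and let $1\le N,J\le B^2$. For each $\rho\in\mathbb Q/\mathbb Z$ with $j(\rho)\le J$, let $\phi_\rho:\mathbb Z\to\mathbb C$ be finitely supported, with*
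$$|\hat\phi_\rho(\beta)|\le\gamma(j(\rho))\min(N,\|\beta\|^{-1}).$$
*Put $f(m)=\sum_\rho e(\rho m)\phi_\rho(m)$. Then*
$$\sum_{n\in\mathbb Z}\Bigl|\sum_{|x|\le B}f(n-x^2)-\sum_\rho S(\rho)e(\rho n)\int_{-B}^B\phi_\rho(n-\lfloor x^2\rfloor)\,dx\Bigr|^2\ll B^\varepsilon\bigl(B^{3/2}N^{1/2}+BJ\bigr).$$

*Proof.* Put
$$\theta(\alpha)=\sum_{|x|\le B}e(-\alpha x^2),\qquad v(\beta)=\int_{-B}^Be(-\beta\lfloor x^2\rfloor)\,dx=2\sum_{0\le m<B^2}(\sqrt{m+1}-\sqrt m)\,e(-\beta m).$$
Partial summation gives $v(\beta)\ll\min(B,\|\beta\|^{-1/2})$. By Parseval's identity, the sum to be bounded equals
$$\int_0^1\Bigl|\sum_\rho\hat\phi_\rho(\alpha-\rho)\bigl(\theta(\alpha)-S(\rho)v(\alpha-\rho)\bigr)\Bigr|^2d\alpha.\tag{5.1}$$

By Dirichlet's theorem, write each $\alpha$ modulo $1$ as $r/q+\beta$ with $(r,q)=1$, $0\le r<q\le4B$ and $|\beta|\le1/(4qB)$. Take $q$ least. Replacing $x^2$ by $\lfloor x^2\rfloor$ changes the integral in (V) by $O(1)$. Hence
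$$\theta(\alpha)=S(r/q)v(\beta)+O(q^{1/2+\varepsilon}).\tag{5.2}$$

*Step 1: the term $\rho=r/q$.* We have $\int_0^1\min(N,\|\beta\|^{-1})^2d\beta\ll N$. By (5.2) and (2.1), this term contributes to (5.1) an amount
$$\ll B^\varepsilon N\sum_{q\le4B}q^2\gamma(q)^2\ll B^{1/2+\varepsilon}N\le B^{3/2+\varepsilon}N^{1/2}.$$

*Step 2: a majorant for the other terms.* Let $\Theta(\alpha)=q^{-1/2}\min(B,|\beta|^{-1/2})$. Then $\Theta\gg B^{1/2}$, so (5.2) gives $\theta\ll B^\varepsilon\Theta$.

Let $\rho\ne r/q$ have denominator $j$. We claim that
$$S(\rho)v(\alpha-\rho)\ll B^{1/2}.$$
If $j\ge B$, this follows from $v\ll B$. If $j<B$, it follows from
$$\|\alpha-\rho\|\ge\frac1{jq}-\frac1{4qB}\gg\frac1{jB}.$$
It therefore remains to bound
$$\int_0^1\Theta(\alpha)^2\Bigl(\sum_{\rho\ne r/q}\gamma(j(\rho))\min(N,\|\alpha-\rho\|^{-1})\Bigr)^2d\alpha.\tag{5.3}$$

*Step 3: dyadic decomposition.* At the cost of a power of $\log B$, restrict (5.3) to
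$$Q\le q<2Q,\qquad\tfrac\delta2<\max(|\beta|,B^{-2})\le\delta,$$
$$K\le j(\rho)<2K,\qquad\tfrac\Delta2<\max(\|\alpha-\rho\|,N^{-1})\le\Delta.$$
These parameters satisfy
$$Q\ll B,\qquad Q\delta\ll B^{-1},\qquad K\le J,\qquad\Delta\ge N^{-1}.\tag{5.4}$$

Put $\Omega=\max(\delta,\Delta)$ and expand the square. Each triple $(r/q,\rho,\rho')$ occurs for a set of $\alpha$ of measure $O(\min(\delta,\Delta))$. So this piece of (5.3) is
$$\ll\frac1{Q\delta}\cdot\frac{\min(\delta,\Delta)}{\Delta^2}\,\mathcal W=\frac{\mathcal W}{Q\Delta\Omega}.\tag{5.5}$$
Here $\mathcal W$ is the sum of $\gamma(j(\rho))\gamma(j(\rho'))$ over triples with denominators in the given ranges and
$$0<\|\rho-r/q\|\le2\Omega,\qquad0<\|\rho'-r/q\|\le2\Omega.$$

*Step 4: counting triples.* Let $b/j$ and $b'/j'$ be the reduced representatives of $\rho$ and $\rho'$ nearest to $r/q$, taking the larger in case of a tie. Put
$$u=bq-rj,\qquad u'=b'q-rj'.$$
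Then $0<|u|,|u'|\le U:=8\Omega QK$. In particular, $\mathcal W=0$ unless
$$K\gg(\Omega Q)^{-1}.\tag{5.6}$$

The triple is determined by $(u,j,u',j',q,r)$. Given $(u,j,q)$, the congruence $rj\equiv-u\pmod q$ is soluble only if $(q,j)\mid u$. So it has at most $(u,j)$ solutions $r$. Also
$$\sum_{0<|u|\le U}(u,j)\ll Uj^\varepsilon.$$

If $\rho\ne\rho'$, then
$$uj'-u'j=q(bj'-b'j)\ne0.$$
So $(u,j,u',j')$ leaves only $O(B^\varepsilon)$ choices for $q$. If $\rho=\rho'$, then $(u',j')=(u,j)$, and there are $O(Q)$ choices for $q$. By (2.1) and $\gamma(j)\le1/K$, it follows that
$$\mathcal W\ll B^\varepsilon\Bigl(U^2\Bigl(\sum_{j\ge K}\gamma(j)\Bigr)^2+QU\sum_{j\ge K}\gamma(j)^2\Bigr)\ll B^\varepsilon\bigl(\Omega^2Q^2K+\Omega Q^2K^{-1/2}\bigr).$$

*Step 5: conclusion.* The quantity (5.5) is thus
$$\ll B^\varepsilon\Bigl(\frac{QK\Omega}\Delta+\frac Q{\Delta K^{1/2}}\Bigr).$$
By (5.4) and $N\le B^2$, the first term is at most $K(Q+Q\delta N)\ll BJ$. By (5.6) and (5.4), the second is
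$$\ll\frac{Q^{3/2}\Omega^{1/2}}\Delta\le\frac{Q^{3/2}}{\Delta^{1/2}}+\frac{Q(Q\delta)^{1/2}}\Delta\ll B^{3/2}N^{1/2}+B^{1/2}N\ll B^{3/2}N^{1/2}.\qquad∎$$

We now prove Theorem 2. Put
$$T=2\sqrt{P/X},\qquad B=\lceil3\sqrt P\,\rceil,\qquad Z=P^{1/4}(Y/X)^{1/2}\ge1.$$
By Lemma 7 it suffices to show that
$$\sum_{p\le P}|E(p)|^2\ll X^\varepsilon PZ.\tag{5.7}$$

**The structured part.** Let $f(m)=\sum_{y\le T}(w^\sharp\Phi)(m/y^2)$. Then $f(m)=\sum_\rho e(\rho m)\phi_\rho(m)$, where
$$\phi_\rho(m)=\sum_{y\le T}\sum_{a,k}\frac{\mu(a)}k\,\omega\Bigl(\frac{a^2k}V\Bigr)\langle g_{y,a,k}\rangle_\rho\,\Phi(m/y^2).$$
Put $N=T^2Y$ and $J=8T^2V$. Both are at most $B^2$.

A term of $\phi_\rho$ vanishes unless $j(\rho)$ divides $8y^2a^2k$, which is at most $J$. Each integer up to $J$ has $O(X^\varepsilon)$ representations as $8y^2a^2k$. Lemma 4, the last bound in (2.1), and partial summation therefore give
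$$\hat\phi_\rho(\beta)\ll X^\varepsilon\gamma(j(\rho))\min(N,\|\beta\|^{-1}).$$

Apply Proposition 8 and keep only the terms $n=4p$ with $p\le P$. The sum $\sum_\rho\langle g\rangle_\rho S(\rho)e(4p\rho)$ is the mean of $g(4p-x^2)$ over $x$. So the subtracted term in the proposition is
$$\sum_{y\le T}\langle F_y\rangle_0\int\Phi\Bigl(\frac{4p-\lfloor x^2\rfloor}{y^2}\Bigr)dx.$$
Removing the floor changes each integral by $O(1)$, because $\Phi$ has bounded variation and each set $\{x:\lfloor x^2\rfloor=m\}$ has measure at most $2$. Also $\sum_y|\langle F_y\rangle_0|\ll1$ by Lemma 4. Hence
$$\sum_{p\le P}|E^\sharp(p)|^2\ll X^\varepsilon\bigl(B^{3/2}N^{1/2}+BJ+P\bigr)\ll X^\varepsilon P\bigl(Z+Z^2V/Y\bigr).\tag{5.8}$$

**The remainder.** Let $f^\flat(m)=\sum_{y\le T}|w^\flat\Phi|(m/y^2)$. By (2.3), $f^\flat\ll X^\varepsilon$. Also $\sum_mf^\flat(m)\ll T\Sigma$.

The equation $x^2-x'^2=m'-m$ has $O(B)$ solutions with $|x|,|x'|\le B$ if $m=m'$, and $O(X^\varepsilon)$ solutions otherwise. Therefore
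$$\sum_{p\le P}|R^\flat(p)|^2\le\sum_n\Bigl(\sum_{|x|\le B}f^\flat(n-x^2)\Bigr)^2\ll X^\varepsilon P\Bigl(\frac\Sigma{\sqrt X}+\frac{\Sigma^2}X\Bigr).\tag{5.9}$$
For $V\le Y$ this is $O(X^\varepsilon PY/V)$, by (2.4). By (3.3), the error term in (3.5) contributes no more than this.

Choose $V=Y/(4Z)$. This satisfies $1\le V\le Y/4$, since $P\le X^2$. Then (5.8) and (5.9) give (5.7). ∎

## 6. Proof of Theorem 3

Keep $T$ and $Z\asymp\sqrt{T\lambda}$ as in Section 5. Both $T$ and $\lambda/T$ grow like fixed positive powers of $X$, and $\lambda\le X^c$. The constants implied in exponents $O(c)$ below are absolute. We apply the earlier results to the windows $[t,t+Y]$ with $X\le t\le2X$, and we take $V=X^{6c}$.

By Lemma 7, it suffices to show that $E$ has mean square $\gg Z(\log X)^{-2}$ over $t\in[X,2X]$ and primes $p\in(P/2,P]$. Any term of mean square $O(X^\varepsilon)$ may be discarded.

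**Step 1: reduction to periodic functions.** We have $\Sigma\ll X^\varepsilon Y$ for every $t$. Applying (2.4) to $[X,2X]$ and $[2X,4X]$ shows that the mean of $\Sigma$ over $t$ is $O(X^\varepsilon YV^{-1/2})$. By (5.9), $R^\flat$ has mean square $\ll X^\varepsilon\lambda^2V^{-1/2}\ll X^\varepsilon$.

The error term in (3.5) may be discarded by (3.4). Replacing $\Phi$ by $\mathbf 1_{[t,t+Y]}$ changes $E^\sharp$ by $O(X^{O(c)}Y^{3/2}/X)=o(1)$, by (3.2).

For almost every $t$, what remains is $\sum_{y\le T}E_y(t)$, where
$$E_y(t)=\Psi_y(x_y(t))-\Psi_y(x_y(t+Y)),$$
$$x_y(t)=\sqrt{4p-ty^2},\qquad\Psi_y(u)=\sum_{|x|\le u}F_y(x)-2u\langle F_y\rangle_0.$$
A term is omitted when its radicand is negative.

Write $\operatorname{saw}(z)=\{z\}-\frac12$. If $g$ is even with period $j$, and $u>0$ is not an integer, then
$$\sum_{|x|\le u}g(x)-2u\langle g\rangle_0=-2\sum_{b\bmod j}g(b)\operatorname{saw}\Bigl(\frac{u-b}j\Bigr).$$
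So $\Psi_y$ is a linear combination of sawtooth functions with integer periods $j\le X^{O(c)}$. The absolute values of the coefficients sum to at most $X^{O(c)}$. The Fourier series of $\Psi_y$ is
$$\sum_{\rho\in\mathbb Q\setminus\{0\}}\frac{\langle F_y\rangle_\rho}{\pi i\rho}\,e(\rho u).\tag{6.1}$$

**Step 2: different $y$ are nearly orthogonal.** Let $y\ne y'$ and $s,s'\in\{0,Y\}$. Write
$$x_y(t+s)=y\sqrt{t_1-t},\qquad x_{y'}(t+s')=y'\sqrt{t_2-t}.$$
Then $|t_1-t_2|\ge4p|y^{-2}-y'^{-2}|-Y\gg X/T$. By symmetry assume $t_1<t_2$.

Take one sawtooth function from each of $\Psi_y$ and $\Psi_{y'}$, with periods $j$ and $j'$. Expand both in their boundedly convergent Fourier series, and substitute $u=\sqrt{t_1-t}$ in the integral of their product over $t$. The frequencies $n,n'\ne0$ give an integral, with coefficient $O(1/|nn'|)$,
$$\int e(\varphi(u))\,2u\,du,\qquad\varphi(u)=\nu u+\nu'\sqrt{u^2+t_2-t_1},\qquad\nu=\frac{ny}j,\quad\nu'=\frac{n'y'}{j'}.$$
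The range of integration is a subinterval of $[0,2\sqrt P]$.

If $|\nu|\ge2|\nu'|$, then $\varphi'$ is monotone and $|\varphi'|\ge|\nu|/2$. Otherwise we use
$$|\varphi''|=|\nu'|(t_2-t_1)(t_2-t)^{-3/2}\gg|\nu'|X^{-1/2-O(c)}.$$
The first and second derivative tests bound the integral, in both cases, by $X^{3/4+O(c)}\max(|n|,|n'|)^{-1/2}$. The sum over $n,n'$ therefore converges. Summing over all sawtooth functions and all $y\neq y'$ gives
$$\frac1X\int_X^{2X}\Bigl|\sum_yE_y\Bigr|^2dt=\sum_y\frac1X\int_X^{2X}|E_y|^2dt+O(X^{-1/4+O(c)}).\tag{6.2}$$

**Step 3: a single $y$.** Let $T/8<y\le T/4$. As $t$ runs over $[X,2X]$, the variable $u=x_y(t)$ runs over an interval of length $\asymp\sqrt P$, with $u\asymp\sqrt P$ and $|du/dt|\asymp\sqrt P/X$. We have $E_y=\Psi_y(u)-\Psi_y(u-H)$, where
$$H=u-\sqrt{u^2-y^2Y}\asymp T\lambda,\qquad dH/du\ll X^{-1/2+O(c)}.$$

Cut the range of $u$ into blocks of length $X^{1/4}$, and discard any incomplete block. On each block, replace $H$ by one of its values. This changes each sawtooth function by $O(X^{-1/4+O(c)})$ in mean absolute value.

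With $H$ fixed, a product of two of the sawtooth functions has period at most $X^{O(c)}$. So its mean over the block differs from its mean over $\mathbb R$ by $O(X^{-1/4+O(c)})$. By (6.1) and Parseval's identity, the mean of $|E_y|^2$ over the block is
$$\sum_{\rho\ne0}|\langle F_y\rangle_\rho|^2\,\frac{4\sin^2(\pi\rho H)}{\pi^2\rho^2}+O(X^{-1/4+O(c)}).\tag{6.3}$$

**Step 4: many large Fourier coefficients.** Let $A=C_0\sqrt{\lambda/T}$, where $C_0$ is a large absolute constant. Suppose that $y\in(T/8,T/4]$ and $a\in(A,2A]$ are distinct primes with $(\frac py)=(\frac pa)=1$. Take $\rho=r/(ay)^2$ with $r\in\{1,2,4\}$. Then $0<\rho H\le\frac12$.

We evaluate the Euler product $\sigma_y(\rho)$ of Lemma 5.

- At $\ell=y$, the local function is even and supported on two opposite classes modulo $y^2$. Its coefficient is $2\kappa_yy^{-2}\cos(r\alpha)$, for some real $\alpha$ independent of $r$.
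- At $\ell=a$, the first term of $w_a$ has period $a$ and contributes nothing. The second term contributes $-2a^{-2}\cos(r\alpha')$, with $\alpha'$ independent of $r$.
- The other factors are the numbers $s_{y,\ell}$, and their product is $\asymp1$.

By the double angle formula, at most one of $|\cos\alpha|$, $|\cos2\alpha|$, $|\cos4\alpha|$ is less than $\frac1{10}$. The same holds for $\alpha'$. So for some $r$ we have $|\sigma_y(\rho)|\gg(ay)^{-2}$.

Since $a^2\ll X^c$ and $V^{1/2}=X^{3c}$, Lemma 5 gives $|\langle F_y\rangle_\rho|\gg(ay)^{-2}$. This frequency contributes $\gg H^2(ay)^{-4}\gg1$ to (6.3). Distinct primes $a$ give distinct frequencies.

Finally, let $K$ be $T/8$ or $A$. By (HB1) and quadratic reciprocity,
$$\sum_{p\le P}\Bigl|\sum_{K<\ell\le2K}\Bigl(\frac p\ell\Bigr)\Bigr|^2\ll P^{1+\varepsilon}K.$$
So, for all but $O(P^{1+\varepsilon}/K)=o(\pi(P))$ primes $p\in(P/2,P]$, at least a third of the primes $\ell\in(K,2K]$ satisfy $(\frac p\ell)=1$.

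For primes $p$ outside both exceptional sets, and for $c$ small enough, (6.2) and (6.3) give
$$\frac1X\int_X^{2X}\Bigl|\sum_yE_y\Bigr|^2dt\gg\frac{TA}{(\log X)^2}\asymp\frac Z{(\log X)^2}.$$
This proves Theorem 3. ∎

## References

[E] T. Estermann, *Einige Sätze über quadratfreie Zahlen*, Math. Ann. 105 (1931), 653–662.

[FI] É. Fouvry and H. Iwaniec, *Low-lying zeros of dihedral L-functions*, Duke Math. J. 116 (2003), 189–217.

[GZ] P. Gao and L. Zhao, *Murmurations of quadratic Hecke L-functions of the Gaussian field*, arXiv:2607.20853.

[H] R. R. Hall, *Squarefree numbers on short intervals*, Mathematika 29 (1982), 7–17.

[HB] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995), 235–275.

[NRWX] T. Nelson, E. Ross, M. Wassercug and H. Xue, *On murmurations*, arXiv:2609.29631.

[V] R. C. Vaughan, *The Hardy–Littlewood Method*, 2nd ed., Cambridge University Press, 1997.

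[W] Z. Wang, *Murmurations of Hecke L-functions of imaginary quadratic fields*, arXiv:2503.17967.

[Z] N. Zubrilina, *Murmurations*, Invent. Math. (2025); arXiv:2310.07681.
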